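\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font={small,it}]{caption}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\lefty}{\mathsf{left}}
\newcommand{\righty}{\mathsf{right}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\rev}{\mathbf{rev}}
\newcommand{\bv}{\mathsf{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\greedy}{P^{\mathrm{gr}}}

\title{A Short Proof of the $\Theta(k\log k)$ Bound for\\ Distance-preserving Subgraphs of Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajjar and Radhakrishnan showed that $\Theta(k\log k)$ vertices of degree at least three are needed, in the worst case, by a subgraph that preserves the distances between $k$ terminals of an interval graph. We give short, self-contained proofs of both halves of their theorem.
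\begin{enumerate}
\item At most $\frac32k\lceil\log k\rceil+2k$ such vertices always suffice. The construction applies directly to an arbitrary interval graph, with no reduction to unit intervals.
\item For every $k\ge3$, some interval graph requires $\Omega(k\log k)$ such vertices. We count inside the interval graph itself, with no auxiliary weighted graph.
\end{enumerate}
The upper bound rests on one extremal choice of a vertex in a clique. The lower bound rests on the fact that a binary tree with $s$ leaves has $s-1$ nodes with two children.
\end{abstract}

\section{Introduction}

Let $G$ be a finite, undirected, unweighted graph in which $k$ vertices are marked as terminals. We wish to delete edges of $G$, without changing the distance between any two terminals, so that few vertices of degree three or more remain.

\begin{definition}
Let $R\subseteq V(G)$ be the set of terminals. A subgraph $H$ of $G$ is \emph{distance-preserving} if $d_H(u,v)=d_G(u,v)$ for all $u,v\in R$. A vertex is \emph{branching} in $H$ if its degree in $H$ is at least three. We write $\bv(G,R)$ for the least number of branching vertices in a distance-preserving subgraph, and $\bv_\cI(k)$ for the maximum of $\bv(G,R)$ over all interval graphs $G$ and all sets $R$ of $k$ terminals.
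\end{definition}

Gajjar and Radhakrishnan~\cite{GR17} determined the order of growth of $\bv_\cI(k)$. We give a simpler proof of their theorem, in the following explicit form. All logarithms are to base two.

\begin{theorem}[Main result]\label{thm:main}\
\begin{enumerate}
\item[(a)] (Upper bound) For every $k\ge1$, we have $\bv_\cI(k)\le\frac32k\lceil\log k\rceil+2k$.
\item[(b)] (Lower bound) For every $k\ge3$, there is an interval graph $G$ with a set $R$ of exactly $k$ terminals such that $\bv(G,R)\ge\frac1{96}k\log k$.
\end{enumerate}
Hence $\bv_\cI(k)=\Theta(k\log k)$.
\end{theorem}

\noindent\emph{Remark (i).} As in~\cite{GR17}, the subgraph in part (a) can be found in polynomial time.

\noindent\emph{Remark (ii).} In~\cite{GR17}, part (b) is stated for powers of two. The value $k=2$ has to be excluded, since a single shortest path has no branching vertices.

\subsection{Motivation and Related Work}

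Suppressing the non-terminals of degree two in a distance-preserving subgraph gives a distance-preserving minor, in the sense of Krauthgamer, Nguy\^en and Zondiner~\cite{KNZ14}. This is the reason for counting branching vertices. For general graphs, their argument shows that $O(k^4)$ branching vertices suffice.

The only earlier proof of the $\Theta(k\log k)$ bound known to us is that of~\cite{GR17}. A sequel~\cite{GR18} treats the single-source problem and strong products of two interval graphs. We keep several ideas from~\cite{GR17}. In the upper bound, these are the union of greedy paths, the halving of the terminal set, and the idea of letting one path hop onto another so that each target is attached only once per level. In the lower bound, we use their bit-reversal instance and their pairs of terminals. What changes is the rule for hopping and the method of counting.

Our count charges the nodes of a fixed binary tree, in the manner of Wilber's first lower bound for binary search trees~\cite{Wil89}, which he too applied to the bit-reversal permutation. Geometric treatments of that bound appear in~\cite{DHIKP09,CCS23}. A related problem is to connect $n$ points in the plane by a small Manhattan network. Gudmundsson \emph{et al.}~\cite{GKKS07} give an $O(n\log n)$ construction for it, and Kozma and Saranurak~\cite{KS16} describe its link to search trees, which is due to Harmon. Our proofs do not invoke any of these results.

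\subsection{Our Techniques}

\textit{The Upper Bound:} The proof in~\cite{GR17} converts the graph into one with unit non-terminals and point terminals, adds all short greedy paths in advance, recurses with three regions, and converts the solution back. We cut the original graph at a single point $x$. The greedy paths from the left cross $x$ in a clique. For each target $v$ on the right, we take the vertices of this clique that are closest to $v$, and choose the one that ends first. Every other vertex of the clique can join the chosen vertex's path to $v$ in one step, at no loss. This needs no assumption on the lengths of the intervals.

\textit{The Lower Bound:} The proof in~\cite{GR17} passes through a weighted directed grid. It assigns to each pair of terminals a special edge within a row, shows that special edges are separated by branching vertices or terminals, and then transfers the bound to an interval graph. We look instead at an edge on which the path \emph{changes} rows. Both ends of such an edge are branching. The column of the edge and the longest common prefix of its two rows identify the pair of terminals, and $s$ rows give rise to fewer than $s$ such prefixes.

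\section{Interval Graphs}

We identify each vertex $v$ of an interval graph with a closed interval $[\lefty(v),\righty(v)]$. Two distinct vertices are adjacent when their intervals meet. We write $d$ for $d_G$.

In this section and the next, $G$ is connected. This loses nothing, because the bounds of Theorem~\ref{thm:main}(a) for the components add up to at most the bound for $G$. We also assume that the right end points are distinct, which can be arranged by lengthening the intervals slightly.

\subsection{Shortest Paths in Interval Graphs}

Among the intervals that contain the point $\righty(u)$, let $\nxt(u)$ be the one that ends last. The \emph{greedy sequence} of $u$ is given by $u_0=u$ and $u_{i+1}=\nxt(u_i)$. It traces a path with increasing right end points until it becomes constant. For a point $x$, let $u[x]$ be the first term of this sequence with $\righty(u_i)\ge x$. The next lemma is standard.

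\begin{lemma}\label{lem:greedy}
Let $u\ne v$ and $\lefty(u)\le x\le\lefty(v)$. Then $u[x]$ exists and contains $x$. Following the greedy sequence from $u$ to $u[\lefty(v)]$, and then stepping to $v$, gives a shortest path $\greedy(u,v)$. This path visits $u[x]$ before it reaches $v$.
\end{lemma}

\begin{proof}
We first show by induction that $d(u,w)\le i$ implies $\righty(w)\le\righty(u_i)$. This is clear for $i=0$. If $d(u,w)\le i+1$, then $w$ meets an interval within distance $i$ of $u$, so $\lefty(w)\le\righty(u_i)$. Thus $w$ either ends before the point $\righty(u_i)$ or contains it. In both cases $\righty(w)\le\righty(u_{i+1})$.

Let $\ell=d(u,v)$. Some neighbour of $v$ is at distance $\ell-1$ from $u$, so $\righty(u_{\ell-1})\ge\lefty(v)\ge x$. Hence $u[x]=u_j$ for some least $j\le\ell-1$. Either $j=0$, or $\lefty(u_j)\le\righty(u_{j-1})<x$, and in both cases $u_j$ contains $x$. Taking $x=\lefty(v)$, we get a walk $(u_0,\dots,u_j,v)$ with at most $\ell$ steps, which must be a shortest path. For smaller $x$, the vertex $u[x]$ occurs no later than $u[\lefty(v)]$.
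\end{proof}

\section{Proof of the Upper Bound}

In this section we prove Theorem~\ref{thm:main}(a). Let $F$ be the union of the paths traced by the greedy sequences of the $k$ terminals.

\begin{fact}\label{fact:forest}
$F$ has at most $k$ branching vertices.
\end{fact}

\begin{proof}
Add the paths one at a time. Once a new path reaches a vertex of an earlier path, it follows that path to the end. So each path creates at most one branching vertex.
\end{proof}

For $S\subseteq V(G)$, let $H(S)$ consist of $F$ and the subgraph of $G$ induced by $S\cup R$. A branching vertex of $H(S)$ lies in $S\cup R$ or is branching in $F$, so there are at most $|S|+2k$ of them. Also, $H(S)$ grows with $S$. It remains to find a small $S$ for which $H(S)$ is distance-preserving.

\begin{lemma}[Key lemma]\label{lem:cut}
Let $L$ and $M$ be disjoint non-empty sets of terminals, and let $x$ be a point with $\lefty(u)\le x\le\lefty(v)$ for all $u\in L$ and $v\in M$. There is a set $S$ of at most $2|L|+|M|$ vertices such that $H(S)$ preserves all distances between $L$ and $M$.
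\end{lemma}

\begin{proof}
Let $K=\{u[x]:u\in L\}$. By Lemma~\ref{lem:greedy}, every interval of $K$ contains $x$, and $K\cap M=\emptyset$. For each $v\in M$,
\begin{center}
\emph{among the vertices of $K$ closest to $v$, let $b_v$ be the one that ends first.}
\end{center}
Let $S$ consist of the vertices $a$ and $\nxt(a)$ for each $a\in K$, and the vertex just before $v$ on $\greedy(b_v,v)$ for each $v\in M$. Then $|S|\le2|L|+|M|$.

Fix $u\in L$ and $v\in M$, and put $a=u[x]$, $b=b_v$ and $Q=\greedy(b,v)$. The shortest path $\greedy(u,v)$ runs inside $F$ from $u$ to $a$. So it suffices to find a shortest path from $a$ to $v$ in $H(S)$. The path $Q$ lies in $H(S)$, since its last edge has both ends in $S\cup R$ and its other edges are in $F$. If $a=b$, we are done. Otherwise there are two cases.

\emph{Case 1: $d(a,v)>d(b,v)$.} Both $a$ and $b$ contain $x$ and lie in $S$, so $(a,b)$ is an edge of $H(S)$. This edge followed by $Q$ has length $d(b,v)+1\le d(a,v)$.

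\emph{Case 2: $d(a,v)=d(b,v)$.} By the choice of $b$, the interval $a$ contains $[x,\righty(b)]$. Let $b'$ be the second vertex of $Q$. It is $\nxt(b)$ or $v$, so it lies in $S\cup R$ and ends at or after $x$. As $b'$ meets $b$, it meets $[x,\righty(b)]$, and hence it meets $a$. Replacing $b$ by $a$ in $Q$ gives a path of length $d(a,v)$ in $H(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We show by induction on $h$ that, for every set $T$ of at most $2^h$ terminals, there is a set $S$ with $|S|\le\frac32h|T|$ such that $H(S)$ preserves all distances within $T$. If $|T|\le1$, take $S=\emptyset$. Otherwise, sort $T$ by left end points, let $L$ be the first $\lfloor|T|/2\rfloor$ terminals, and let $M$ be the rest. Take the union of the sets given by induction for $L$ and for $M$, and the set given by Lemma~\ref{lem:cut}. Its size is at most
\[
\tfrac32(h-1)|T|+2|L|+|M|\le\tfrac32h|T|.
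\]
For $T=R$ and $h=\lceil\log k\rceil$, the subgraph $H(S)$ is distance-preserving and has at most $\frac32k\lceil\log k\rceil+2k$ branching vertices.
\end{proof}

\section{Proof of the Lower Bound}

In this section we prove Theorem~\ref{thm:main}(b).

\subsection{Preliminaries}

Let $m=2^\gamma$ with $\gamma\ge1$. We write the numbers $0,\dots,m-1$ as strings of $\gamma$ bits, with the most significant bit first. The numbers that begin with a given string are then consecutive. The reverse of a string $p$ is denoted by $\rev(p)$. A string $p$, possibly empty, is a \emph{fork} of a set $S\subseteq\{0,1\}^\gamma$ if some element of $S$ begins with $p0$ and another begins with $p1$.

\begin{fact}\label{fact:forks}
A set $S\subseteq\{0,1\}^\gamma$ has at most $|S|$ forks.
\end{fact}

\begin{proof}
Map each fork $p$ to the least element of $S$ that begins with $p1$. The preceding element of $S$ begins with $p0$, so $p$ is the longest common prefix of the two. Hence the map is injective.
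\end{proof}

\subsection{The Bit-reversal Interval Graph}

Up to scaling, the following instance is the one in~\cite{GR17}. The graph $G_m$ has a vertex $(c,r)$ for each \emph{column} $c\in\{-1,0,\dots,m\}$ and each \emph{row} $r\in\{0,\dots,m-1\}$. This vertex is the interval
\[
[\,cm-r,\ cm-r+m\,].
\]
The left end points are distinct integers, and two vertices are adjacent exactly when their left end points differ by at most $m$. The terminal set $R_m$ consists of the vertices in columns $-1$ and $m$, and the vertices $t_r=(\rev(r),r)$ for $0\le r<m$ (see Figure~\ref{fig:grid}). Thus $|R_m|=3m$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=-0.5cm]
\fill[blue!10] (3.6,-0.4) rectangle (7.4,3.4);
\draw[dashed] (3.6,1.5)--(7.4,1.5);
\foreach \row/\col/\lab in {0/0/000,1/4/001,2/2/010,3/6/011,4/1/100,5/5/101,6/3/110,7/7/111}{
  \draw[gray] (-1,\row)--(8,\row);
  \foreach \jj in {-1,...,8} {\fill[gray] (\jj,\row) circle (1.2pt);}
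  \foreach \jj in {-1,\col,8} {\fill[blue] (\jj,\row) circle (3pt);}
  \node[left] at (-1.2,\row) {\small \lab};
  \node at (\row,-1) {\small \lab};
}
\draw[red,very thick] (4,1)--(5,1)--(6,3);
\end{tikzpicture}
\caption{The rows and terminals of $G_8$. Every shortest path from $t_{001}$ to $t_{011}$ stays in the shaded box and crosses the dashed line. Here $p=0$ and $q=1$ in the proof of Theorem~\ref{thm:count}.}
\label{fig:grid}
\end{figure}

\begin{lemma}\label{lem:monotone}
Let $c<c'$ and $r\le r'$. Every shortest path from $(c,r)$ to $(c',r')$ in $G_m$ advances by one column at each step, and its row never decreases.
\end{lemma}

\begin{proof}
Let $\ell=c'-c$. The left end point must advance by $\ell m-(r'-r)>(\ell-1)m$, so at least $\ell$ steps are needed. The path $(c,r),(c+1,r'),\dots,(c',r')$ has exactly $\ell$ steps. Now let $(w_0,\dots,w_\ell)$ be any shortest path, and define integers $r_j$ by $\lefty(w_j)=(c+j)m-r_j$. Each step advances the left end point by at most $m$, so $r=r_0\le r_1\le\dots\le r_\ell=r'$. Thus each $r_j$ is a row, and $w_j=(c+j,r_j)$.
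\end{proof}

\begin{theorem}\label{thm:count}
$\bv(G_m,R_m)\ge\frac14m\log m$.
\end{theorem}

\begin{proof}
Let $H$ be a distance-preserving subgraph with $N$ branching vertices. By Lemma~\ref{lem:monotone}, the only shortest path from $(-1,r)$ to $(m,r)$ runs along row $r$, so $H$ contains this path for every $r$. Consequently, if an edge of $H$ joins two different rows within columns $0,\dots,m-1$, then both its ends are branching. For $0\le c\le m-2$, let
\[
S_c=\{r:\ (c,r)\text{ or }(c+1,r)\text{ is branching in }H\}.
\]
Then $\sum_c|S_c|\le2N$.

There are $\gamma m/2$ pairs $(p,q)$ of binary strings with $|p|+|q|=\gamma-1$. For each of them, fix a shortest path of $G_m$ that lies in $H$ and leads
\[
\text{from}\quad t_{p0q}=\bigl(\rev(q)\,0\,\rev(p),\ p0q\bigr)
\quad\text{to}\quad t_{p1q}=\bigl(\rev(q)\,1\,\rev(p),\ p1q\bigr).
\]
Both coordinates increase from the first terminal to the second, so Lemma~\ref{lem:monotone} applies. It shows that every column of the path begins with $\rev(q)$, and every row begins with $p$. Some step of the path, say from column $c$ to column $c+1$, therefore goes from a row beginning with $p0$ to a row beginning with $p1$. Both ends of this step are branching, so $p$ is a fork of $S_c$.

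The pair $(p,c)$ determines $q$, because $\rev(q)$ consists of the first $\gamma-1-|p|$ bits of $c$. We have thus found $\gamma m/2$ distinct pairs $(p,c)$ in which $p$ is a fork of $S_c$. By Fact~\ref{fact:forks},
\[
\frac{\gamma m}{2}\le\sum_c|S_c|\le2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $3\le k\le5$, take a star whose $k$ leaves are the terminals. Its centre must be branching, and $1>\frac1{96}k\log k$. For $k\ge6$, let $m\ge2$ be the largest power of two with $3m\le k$, and add $k-3m$ isolated terminals to $G_m$. Since $k<6m<m^4$, Theorem~\ref{thm:count} gives at least
\[
\frac14\cdot\frac k6\cdot\frac{\log k}4=\frac{k\log k}{96}
\]
branching vertices in every distance-preserving subgraph.
\end{proof}

\section{Conclusion}

We have reproved that $\bv_\cI(k)=\Theta(k\log k)$, working only with the given interval graph in each half of the argument. The constants are not optimized. Does $\bv_\cI(k)/(k\log k)$ tend to a limit, and if so, what is it?

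\end{document}
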